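\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\gtop}{g_{\mathrm{top}}}
\title[Minimal genus, string links, and ruled surfaces]{Locally flat minimal genus, commutators of string links, and ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimal genus, locally flat surface, ruled surface, string link, Hermitian form}

\begin{document}
\begin{abstract}
We compute the minimal genus of a locally flat surface representing a class $\alpha$ in an irrational ruled surface, provided that the fibre degree of $\alpha$ is even and non-zero and $|\alpha\cdot\alpha|$ is large compared with its square. Over a base of genus $h$, the answer is $|\alpha\cdot\alpha|/4+2h-1$.
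For a closed oriented $4$--manifold with arbitrary fundamental group, we show that Rokhlin's inequality is sharp up to a bounded error along the even multiples of each class of non-zero square.
As an application, the minimal genus in the $4$--torus is determined up to an absolute constant.
\end{abstract}
\maketitle

\section{Introduction}
Our principal result is an exact genus formula.

\begin{thm}\label{thm:ruled}
For each $h\geq1$ there is a constant $c_h$ with the following property. Let $X$ be an oriented $S^2$--bundle over a closed oriented surface of genus $h$. Let $\alpha\in H_2(X;\Z)$ have even intersection number $a\neq0$ with the fibre, and suppose that $|\alpha^2|\geq c_ha^2$. Then
\[
\gtop(\alpha)=\frac{|\alpha^2|}{4}+2h-1 .
\]
\end{thm}

Here $\alpha^2=\alpha\cdot\alpha$, and $\gtop(\alpha)$ is the least genus of a closed, connected, oriented, locally flat surface representing $\alpha$. For comparison, the smooth minimal genus of these classes is $(1-1/|a|)|\alpha^2|/2+|a|(h-1)+1$; see \cite{LL}.

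The construction behind Theorem~\ref{thm:ruled} can be carried out in any $4$--manifold, at the price of an error term. This is our second result.

\begin{thm}\label{thm:general}
Let $X$ be a closed connected oriented topological $4$--manifold, and let $\|\cdot\|$ be the word length on $H_2(X;\Z)$ for some finite generating set. There is a constant $c$ such that every $\alpha\neq0$ satisfies
\[
\gtop(\alpha)\leq\frac{|\alpha^2|}{4}+c\,\frac{\|\alpha\|^2}{|\alpha^2|+\|\alpha\|}.
\]
\end{thm}

Along the multiples of a class of non-zero square, the error term is bounded. So the linear term of the adjunction formula has no counterpart in this estimate. Nothing is assumed about $\pi_1(X)$, because Freedman's work is only ever applied inside a $4$--ball.

\subsection{The simply connected case and other earlier work}
Rokhlin \cite{Rok} bounded the genus from below using branched coverings. For simply connected $X$, Lee and Wilczy\'nski \cite{LW97} proved a converse, and so computed $\gtop$ for classes of even divisibility. For such classes of large square in $S^2\times S^2$, their answer is the formula of Theorem~\ref{thm:ruled} with $h=0$. On the other hand, a primitive class in a closed simply connected $4$--manifold is represented by a locally flat torus, whereas Theorem~\ref{thm:ruled} includes many primitive classes.

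For arbitrary fundamental groups, Lee and Wilczy\'nski gave lower bounds and related them to the topological surgery problem \cite{LW00}; see also the survey \cite{DL}. In the other direction, Nakashima \cite{Nak} used Rudolph's examples \cite{Rud} to show that $\gtop$ can be smaller than the smooth minimal genus in the product of a torus and a surface. Rudolph's local improvement was strengthened in \cite{BFLL,McC,BBL}; the last of these papers comes asymptotically within a factor $28/27$ of the signature bound for torus knots. To our knowledge, upper bounds matching the lower ones have not appeared for irrational ruled surfaces or the $4$--torus, except where the smooth genus is already optimal. We claim no novelty for the lower bounds used here, and prove them only for completeness.

\subsection{Consequences for other four-manifolds}
Call $\alpha$ \emph{virtually even} if its transfer to some finite covering of $X$ vanishes modulo $2$. Every class divisible by $2$ is virtually even. So is every class in a product of two surfaces of positive genus, since there $H^2(X;\F_2)$ is spanned by products of classes of degree one.

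\begin{cor}\label{cor:ray}
Let $X$ be as in Theorem~\ref{thm:general}. If $\alpha$ is virtually even and $\alpha^2\neq0$, then
$\gtop(n\alpha)=n^2|\alpha^2|/4+O(1)$ as $n\to\infty$.
\end{cor}
\begin{proof}
The upper bound is Theorem~\ref{thm:general}. For the lower bound, fix a covering, of degree $d$ say, in which $\alpha$ vanishes modulo $2$. The preimage of a connected surface has at most $d$ components. Apply Proposition~\ref{prop:rokhlin} below to it and divide by $d$.
\end{proof}

In the $4$--torus the error is uniform over all classes. The smooth minimal genus there is $|\alpha^2|/2+1$ for $\alpha\neq0$; see \cite{Nak}.

\begin{cor}\label{cor:torus}
There is a constant $c$ such that every $\alpha\in H_2(T^4;\Z)$ with $\alpha^2\neq0$ satisfies
$|\alpha^2|/4+1\leq\gtop(\alpha)\leq|\alpha^2|/4+c$.
\end{cor}
\begin{proof}
The lower bound is Corollary~\ref{cor:lower}. Let $d$ be the divisibility of $\alpha$, and write $|\alpha^2|=2d^2(k^2+l)$ with $k\geq1$ and $0\leq l\leq2k$. An element of $H_2(T^4;\Z)=\bigwedge^2\Z^4$ is determined up to $GL_4(\Z)$ by its divisibility and the absolute value of its Pfaffian. We may therefore assume that
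\[
\alpha=d\,(k\,e_1\wedge e_2+k\,e_3\wedge e_4+e_1\wedge e_3-l\,e_2\wedge e_4).
\]
Then $\|\alpha\|^2\leq25d^2k^2\leq13|\alpha^2|$, and Theorem~\ref{thm:general} applies.
\end{proof}

\subsection{Outline of the proofs}
We build a surface in two pieces, separated by the boundary of a $4$--ball.

Outside the ball, the surface is smooth. It is a multiple of some fixed surfaces, with string links inserted along their $1$--handles. The string links do not affect the Euler characteristic of this piece, but they change its boundary link by a product of commutators. We choose them so that their Burau matrices approximate a sum of Fuchsian representations, which are extremal for the inequality of Milnor \cite{Mil}. By the formula of Gambaudo--Ghys \cite{GG} and Cimasoni--Conway \cite{CC}, the signature of the boundary link then drops in absolute value by enough to pay for the outer piece.

Inside the ball, we fill the link with a locally flat surface whose size is dictated by the Levine--Tristram signatures. For this we use Feller and Lewark's theorem \cite{FL} that small presentation matrices of the Blanchfield pairing give surfaces of small genus. The matrices come from a splitting theorem for Hermitian forms over $\Z[t^{\pm1}]$.

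\subsection{Cases left open}
We obtain no exact formula for odd fibre degree or small square, and we have not tried to optimize $c_h$. We do not know whether the error term in Theorem~\ref{thm:general} is optimal in general, nor the exact value of $\gtop$ in $T^4$.

\subsection{Organization}
Section~\ref{sec:prel} recalls signatures and the Burau representation, and Section~\ref{sec:lower} proves the lower bounds. The links are constructed in Section~\ref{sec:3D}. The surfaces are assembled in Section~\ref{sec:4D}. Appendix~\ref{app} proves the splitting theorem and is independent of the rest.

\section{Preliminaries}\label{sec:prel}
Let $\Lambda=\Z[t^{\pm1}]$ with the involution $t\mapsto t^{-1}$. Sesquilinear forms are antilinear in the first variable. Throughout,
\[
\theta\in(0,\tfrac12],\qquad\omega=e^{2\pi i\theta},\qquad I=[\tfrac14,\tfrac12].
\]
A statement holds \emph{generically} if it holds on an open dense set of $\theta$. In the coefficient systems $\Lambda$ and $\C_\omega$, each meridian acts as $t$ and $\omega$, respectively.

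\subsection{Signatures and nullities}
Let $M$ be a Seifert matrix of a connected Seifert surface for an oriented link $L$. We write $\sigma_\theta(L)$ and $\eta_\theta(L)$ for the signature and nullity of $(1-\omega)M+(1-\bar\omega)M^\top$. The positive Hopf link has signature $-1$. One has $\eta_\theta(L)=\dim H_1(S^3\setminus L;\C_\omega)$, and
\begin{equation}\label{eq:semi}
|\sigma_\theta(L)-\sigma_{\theta'}(L)|\leq\eta_\theta(L)\qquad\text{for $\theta'$ close to $\theta$.}
\end{equation}
Let $\nu(L)$ be the largest corank of $tM-M^\top$ modulo a maximal ideal of $\Lambda$. Then $\eta_\theta(L)\leq\nu(L)$, and $\nu(L)$ is at most the number of generators of $H_1(S^3\setminus L;\Lambda)$.

\subsection{String links and the Burau representation}
We refer to \cite{KLW,CC} for this material. Let $P$ be a disk with $m\geq1$ holes. The module $V=H_1(P;\Lambda)$ is free of rank $m-1$ and carries a skew-Hermitian intersection form. Up to an overall sign, which plays no role, this form is tridiagonal in the standard basis, with
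\[
\langle e_j,e_j\rangle=t-t^{-1},\qquad\langle e_j,e_{j+1}\rangle=1-t.
\]
So on $V_\theta=H_1(P;\C_\omega)\cong\C^{m-1}$, the Hermitian matrix of $-i\langle\,\cdot\,,\cdot\,\rangle$ has the simple eigenvalues
\begin{equation}\label{eq:eig}
\lambda_j(\theta)=4\sin(\pi\theta)\bigl(\cos(\pi\theta)-\cos(\pi j/m)\bigr),\qquad1\leq j\leq m-1.
\end{equation}
Generically it is non-degenerate, with signature $\delta_m(\theta)=m-1-2\lfloor m\theta\rfloor$. Note that $|\delta_m(\theta)|\leq1+m(1-2\theta)$.

All string links $T\subset D^2\times[0,1]$ are pure. We write $T^{-1}$ for the reflection of $T$, which is its inverse up to concordance. Link invariants applied to $T$ refer to its closure. Call $T$ \emph{regular} at $\theta$ if the two inclusions $\iota_0,\iota_1$ of $P$ into its exterior induce isomorphisms on $H_1(\,\cdot\,;\C_\omega)$. This holds generically, and always for braids. The \emph{Burau matrix} $\rho_\theta(T)=\iota_0^{-1}\iota_1$ is then an isometry of $V_\theta$. It is multiplicative under stacking, and $\rho_\theta(T^{-1})=\rho_\theta(T)^{-1}$.

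A string link supported over a subdisk preserves the corresponding subspace of $V_\theta$ and, by excision, acts trivially on the quotient. The positive full twist $\tau_m$ acts on $V_\theta$ by the scalar $\omega^{\pm m}$.

If $T$ is regular at $\theta$, then the complement of its closure in $S^1\times D^2$ has first $\C_\omega$--homology $\operatorname{coker}(\rho_\theta(T)-1)$. Gluing in the other solid torus passes to a quotient, so
\begin{equation}\label{eq:null}
\eta_\theta(T)\leq\dim\ker(\rho_\theta(T)-1).
\end{equation}

\subsection{The Meyer cocycle}
Let $g,g'$ be isometries of a non-degenerate complex skew-Hermitian space $W$. Let $\mu(g,g')$ be the Maslov index of the graphs of $g^{-1}$, $1$ and $g'$. Up to sign, this is the Meyer cocycle.

\begin{thm}[{\cite[Theorem~1.1]{CC}; see \cite{GG} for braids}]\label{thm:CC}
For string links $T,T'$ on the same number of strands, generically
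\[
\sigma_\theta(TT')=\sigma_\theta(T)+\sigma_\theta(T')+\mu\bigl(\rho_\theta(T),\rho_\theta(T')\bigr).
\]
\end{thm}

The function $\mu$ is additive under orthogonal sums and satisfies $|\mu|\leq\dim W$. It vanishes if one of $g,g',gg'$ is the identity. We use two standard descriptions, each valid up to a universal sign.

First, $\mu(g,g')$ is the signature of the \emph{Kashiwara form} $\operatorname{Re}\sum_{j\in\Z/3}\langle x_j,x_{j+1}\rangle$ on the direct sum of the three graphs. This is a Hermitian form on $W^3$ that depends continuously on $g$, $g'$ and the form on $W$. It is non-degenerate if none of $g,g',gg'$ has the eigenvalue $1$. We normalize its sign so that its signature is $\mu$.

Second, if $g-1$ and $g'-1$ are invertible, then $\mu(g,g')$ is the signature of $x\mapsto\langle x,\kappa x\rangle$, where
\begin{equation}\label{eq:cayley}
\kappa=\frac{g+1}{g-1}+\frac{g'+1}{g'-1}=2(g-1)^{-1}(gg'-1)(g'-1)^{-1}.
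\end{equation}
This has the following consequences.
\begin{enumerate}
\item[(M1)] If $g,g'$ are scalars, then $|\mu(g,g')|$ is at most the absolute value of the signature of $W$.
\item[(M2)] If $g$ has at most $d$ eigenvalues on the unit circle, counted with multiplicity, then $|\mu(\xi g^j,g^l)|\leq d$ for $|\xi|=1$, $j\geq0$ and $l\geq1$.
\end{enumerate}
For (M2), the generalized eigenspaces off the unit circle span an orthogonal summand of $W$. Its expanding subspace is a $g$--invariant Lagrangian, so by \eqref{eq:cayley} this summand contributes zero.

\subsection{Torus links}
Put $\varphi(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part. This function is even and subadditive. Put $\psi_m(\theta)=2m^2\varphi(\theta)-2\varphi(m\theta)$. For $p\neq0$, generically
\begin{equation}\label{eq:torus}
\sigma_\theta(\tau_m^p)=-p\,\psi_m(\theta)-\delta_m(\theta)\bigl(1-2\{mp\theta\}\bigr).
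\end{equation}
Indeed, by mirroring we may take $p>0$. The signature of the torus link $T(m,mp)$ is a sum over $0<j<m$ and $0<l<mp$, with a term $-1$ if $\theta<j/m+l/(mp)<\theta+1$ and $+1$ otherwise; see \cite{GG}. The sum over $l$ equals
\[
-mp\bigl(1-2|\theta-j/m|\bigr)+\operatorname{sign}(\theta-j/m)\bigl(1-2\{mp\theta\}\bigr),
\]
and summing over $j$ gives \eqref{eq:torus}.

\section{The lower bounds}\label{sec:lower}
We need Rokhlin's argument in a form that behaves well in finite coverings.

\begin{prop}\label{prop:rokhlin}
Let $F$ be a non-empty closed oriented locally flat surface in a closed connected oriented $4$--manifold $X$, with $[F]=0$ modulo $2$. Let $\widetilde F$ be its preimage in the universal covering. Then
\[
\Bigl|\sigma(X)-\frac{[F]^2}{2}\Bigr|\leq\chi(X)-\chi(F)+2\min\bigl\{b_1(X;\F_2)+b_0(F),\ b_0(\widetilde F)\bigr\}.
\]
\end{prop}
\begin{proof}
Let $W=X\setminus F$. Choose a character $\pi_1(W)\to\{\pm1\}$ that is non-trivial on each meridian, and let $\Z_-$ be the associated local system. The $(-1)$--eigenspaces in the rational homology of the double branched covering have dimensions $b_j^-=\operatorname{rank}H_j(W;\Z_-)$. Here $b_0^-=b_4^-=0$ and $b_1^-=b_3^-$, so $b_2^-=\chi(X)-\chi(F)+2b_1^-$. The signature on the eigenspace in degree two is $\sigma(X)-[F]^2/2$; see \cite{GKS} for the locally flat case. It remains to bound $b_1^-$.

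The first bound is $b_1^-\leq b_1(W;\F_2)\leq b_1(X;\F_2)+b_0(F)$. For the second, let $\pi=\pi_1(X)$, $\widetilde W=\widetilde X\setminus\widetilde F$ and $H=H_1(\widetilde W;\Z_-)$. Since $H_0(\widetilde W;\Z_-)=\Z/2$, the spectral sequence of the covering shows that the map from the coinvariants $H_\pi$ to $H_1(W;\Z_-)$ has finite kernel and cokernel. Hence $b_1^-\leq\dim H/2H$. Finally, $H/2H$ embeds in $H_1(\widetilde W;\F_2)$, which is generated by $b_0(\widetilde F)$ meridians.
\end{proof}

\begin{cor}\label{cor:lower}
In an oriented $S^2$--bundle over a closed oriented surface of genus $h\geq1$, a class $\alpha$ of even fibre degree $a\neq0$ has $\gtop(\alpha)\geq|\alpha^2|/4+2h-1$. In $T^4$, a class with $\alpha^2\neq0$ has $\gtop(\alpha)\geq|\alpha^2|/4+1$.
\end{cor}
\begin{proof}
Let $F$ be a connected representative. In both cases the image of $\pi_1(F)$ has finite index in $\pi_1(X)$, so $b_0(\widetilde F)$ is finite. There are coverings of arbitrarily large degree $d$ in which $\alpha$ vanishes modulo $2$: use coverings of the base of even degree in the first case, and multiplication by even integers in the second. Apply Proposition~\ref{prop:rokhlin} in these coverings, divide by $d$, and let $d\to\infty$. This gives $|\alpha^2|/2\leq\chi(X)-\chi(F)$, where $\chi(X)$ is $4-4h$ or $0$, respectively.
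\end{proof}

\section{The construction in dimension three}\label{sec:3D}

\subsection{String links with prescribed Burau matrices}
By a \emph{surgery} on a string link we mean a $\pm1$--framed surgery on an unknot in $D^2\times[0,1]$ that misses the strands and has total linking number zero with them. The next lemma adapts Levine's realization of Alexander polynomials \cite{Lev}.

\begin{lemma}\label{lem:realize}
Let $v\in V$ and $f\in\Lambda$ satisfy $f(1)=1$ and $\bar f-f=\langle v,v\rangle$. One surgery on the trivial string link produces a string link that is regular wherever $f(\omega)\neq0$, with Burau matrix $x\mapsto x+f^{-1}\langle v,x\rangle v$.
\end{lemma}
\begin{proof}
We may assume $v\neq0$. Represent $v$ by a lift of a knot $\gamma\subset P\times[0,1]$. After crossing changes, $\gamma$ is unknotted in $D^2\times[0,1]$. Let $E$ be its exterior in $P\times[0,1]$ and $\mathfrak m$ a lift of its meridian. The exact sequence of the pair gives $H_1(E;\Lambda)=\iota_0V\oplus\Lambda\mathfrak m$. Intersecting $x\times[0,1]$ with the lifts of $\gamma$ shows that $\iota_1x=\iota_0x-\langle v,x\rangle\mathfrak m$, for a suitable orientation of $\mathfrak m$.

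A framed longitude of $\gamma$ has class $\iota_0v+f_0\mathfrak m$, where $f_0(1)$ is the framing up to sign. Choose the framing with $f_0(1)=1$. Surgery kills this class. So the result has the asserted regularity and Burau matrix, with $f_0$ in place of $f$. That this matrix is generically an isometry forces $\bar f_0-f_0=\langle v,v\rangle$; in particular its determinant is $\bar f_0/f_0$.

Now $f-f_0$ is symmetric and vanishes at $1$, so it is a sum of terms $\pm(t^j+t^{-j}-2)$. To add such a term to $f_0$, push a finger of $\gamma$ $j$ times around a strand and clasp it with $\gamma$ next to its base, with the appropriate sign. This is done so that the clasp is nugatory when the strands are forgotten. It therefore preserves $v$, the framing, and the knot type of $\gamma$ in $D^2\times[0,1]$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $u(\theta)\in V_\theta=\C^{m-1}$ be isotropic and continuous for $\theta\in I$, and real at $\theta=\frac12$. Each of the two families $x\mapsto x\pm\langle u,x\rangle u$ is a uniform limit on $I$ of Burau matrices of string links that are regular on $I$ and obtained by one surgery.
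\end{lemma}
\begin{proof}
Extend $u$ to a continuous function on the circle that commutes with conjugation. By Fej\'er's theorem, it is approximated by some $v_0\in V\otimes\Q$. Then $\langle v_0,v_0\rangle$ is small on $I$, and it vanishes at $t=1$. Choose a symmetric $\phi\in\Q[t^{\pm1}]$ with $\phi(1)=0$ that is close to $\pm1$ on $I$. For a large and sufficiently divisible integer $R$, apply Lemma~\ref{lem:realize} to
$v=Rv_0$ and $f=1+R^2\bigl(\phi-\frac12\langle v_0,v_0\rangle\bigr)$.
\end{proof}

\subsection{Commutators with large signature}
For $\theta\in I$, put
\[
d_m(\theta)=m-1-2\lfloor m\theta-\tfrac14\rfloor\leq m(1-2\theta)+\tfrac32 .
\]
If $m$ is odd, then $d_m(\theta)=0$ for $\theta\geq\frac12-\frac1{4m}$.

\begin{prop}\label{prop:comm}
For every $m\geq1$ there are string links $A,B$ on $m$ strands, regular on $I$ and each obtained by at most $2m$ surgeries, such that for all $k\geq1$ the string link $U=[A,B]^k$ satisfies the following.
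\begin{enumerate}
\item For all $\theta\in I$, $\rho_\theta(U)$ has at most $d_m(\theta)$ eigenvalues on the unit circle.
\item Generically in $I$, $\sigma_\theta(U)\geq k\bigl(m-1-5d_m(\theta)\bigr)$.
\item Generically in $(0,\frac12]$, $|\sigma_\theta(U)|\leq2km$.
\end{enumerate}
\end{prop}
\begin{proof}
We first describe a model in rank two. Let
\[
\mathsf a=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad\mathsf b=\begin{pmatrix}3&0\\0&1/3\end{pmatrix}
\]
act on $\C^2$ with the sesquilinear extension of the standard symplectic form. The matrices $\mathsf{aba}^{-1}$ and $\mathsf b^{-1}$ have trace $10/3$, and their product $[\mathsf a,\mathsf b]$ has trace $-46/9$. So $[\mathsf a,\mathsf b]$ has no eigenvalue on the unit circle, and the real matrix $\kappa$ in \eqref{eq:cayley} has positive determinant. Thus $\mu(\mathsf{aba}^{-1},\mathsf b^{-1})=\pm2$. Conjugating both matrices by $\operatorname{diag}(1,-1)$ if necessary, we arrange the value $+2$. The Kashiwara form on $\C^6$ then has positive index $4$.

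Next we place copies of this model in $V_\theta$. Choose orthonormal eigenvectors $f_j(\theta)$ for the eigenvalues \eqref{eq:eig}, continuous on $I$. At $\theta=\frac12$ the matrix of $\langle\,\cdot\,,\cdot\,\rangle$ is real, so we can require $f_{m-j}=\bar f_j$ there for $j<m/2$. For such $j$ and for $\theta>j/m$ we have $\lambda_j<0<\lambda_{m-j}$. Put
\[
v_j=\frac1{\sqrt2}\Bigl(\frac{f_{m-j}}{\sqrt{\lambda_{m-j}}}+\frac{f_j}{\sqrt{-\lambda_j}}\Bigr),\qquad
w_j=\frac1{i\sqrt2}\Bigl(\frac{f_{m-j}}{\sqrt{\lambda_{m-j}}}-\frac{f_j}{\sqrt{-\lambda_j}}\Bigr).
\]
These vectors are isotropic, are real at $\theta=\frac12$, and satisfy $\langle v_j,w_j\rangle=1$. The planes $H_j$ that they span are mutually orthogonal.

Each of $\mathsf a,\mathsf b$ is a product of at most four real elementary matrices. On $H_j$, an elementary matrix is the restriction of a map $x\mapsto x\pm\langle u,x\rangle u$, with $u$ a real multiple of $v_j$ or $w_j$. Multiply $u$ by a continuous real cutoff that is $0$ for $m\theta\leq j+\frac18$ and $1$ for $m\theta\geq j+\frac14$. Taking the product over $j$ gives two continuous families of isometries of $V_\theta$, each with at most $2m$ factors. On the compact interval $I_j=\{\theta\in I:m\theta\geq j+\frac14\}$, they act as $\mathsf a$ and $\mathsf b$ on each of $H_1,\dots,H_j$.

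So on $I_j$ their commutator has at least $2j$ eigenvalues off the unit circle, and the corresponding Kashiwara form on $V_\theta^3$ has positive index at least $4j$. Both conditions are open. Approximating the factors by Lemma~\ref{lem:approx}, we find $A$ and $B$ whose Burau matrices satisfy both conditions for all $j$. Taking $j=\lfloor m\theta-\frac14\rfloor$ proves (1).

The closures of $ABA^{-1}$ and $BA^{-1}A$ agree, and reflection reverses the signature. Theorem~\ref{thm:CC} therefore gives, generically, $\sigma_\theta(ABA^{-1})=\sigma_\theta(B)$ and
\[
\sigma_\theta([A,B])=\mu\bigl(\rho_\theta(ABA^{-1}),\rho_\theta(B^{-1})\bigr).
\]
In $I$, the right side is at least $8j-3(m-1)=m-1-4d_m(\theta)$. Passing to the $k$--th power adds $k-1$ values of $\mu$, each bounded by $d_m(\theta)$ because of (M2). This proves (2). The bound $|\mu|\leq m-1$ gives (3) in the same way.
\end{proof}

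\subsection{Twisted products of commutators}\label{subsec:links}
Fix positive integers $r,N,k_1,\dots,k_r$. Let $a_1,\dots,a_r\geq1$, and divide $n=\sum a_i$ strands into blocks of sizes $a_i$, lying over disjoint subdisks. Over the $i$--th subdisk, place the string link $U_i$ of Proposition~\ref{prop:comm} with $m=a_i$ and $k=k_i$. Let $\beta$ be a product of $N$ braids, the $l$--th of which consists of $p_l\in\Z$ full twists about a disk that contains some of the subdisks and misses the others. Let $m_l$ be the number of strands in that disk. Put
\[
T=\beta\,U_1\cdots U_r,\qquad\Psi(\theta)=\sum_lp_l\psi_{m_l}(\theta),\qquad Y=\sum_ik_ia_i .
\]

\begin{prop}\label{prop:est}
With implied constants depending only on $r$, $N$ and the $k_i$:
\begin{enumerate}
\item $\nu(T)=O(n)$, and $\sigma_\theta(T)=-\Psi(\theta)+O(n)$ for all $\theta$;
\item $\eta_\theta(T)-\sigma_\theta(T)\leq\Psi(\theta)-Y+O\bigl(1+n(1-2\theta)\bigr)$ for all $\theta\in I$.
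\end{enumerate}
\end{prop}
\begin{proof}
The Alexander module of the closure of $\beta$ has $n-1$ generators. Removing a surgery curve adds at most one generator, and filling adds none. Hence $\nu(T)=O(n)$.

Write $\epsilon=1+n(1-2\theta)$. The blocks give mutually orthogonal subspaces $V_i\subset V_\theta$, whose direct sum has codimension $r-1$. Each twist acts on each $V_i$ as a deck transformation, hence as a unit scalar. Generically the $V_i$ are non-degenerate, so $\mu$ splits over the $V_i$ and their orthogonal complement. By \eqref{eq:torus}, Theorem~\ref{thm:CC} and (M1), we get $\sigma_\theta(\beta)=-\Psi(\theta)+O(\epsilon)$ generically.

The closure of $U_1\cdots U_r$ is a split union, so generically
\begin{equation}\label{eq:sum}
\sigma_\theta(T)=\sigma_\theta(\beta)+\sum_i\sigma_\theta(U_i)+\mu\bigl(\rho_\theta(\beta),\rho_\theta(U_1\cdots U_r)\bigr).
\end{equation}
Now Proposition~\ref{prop:comm}(3) gives (1) generically, and \eqref{eq:semi} extends it to all $\theta$.

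For $\theta\in I$, the last term of \eqref{eq:sum} is $O(\epsilon)$ by (M2). So Proposition~\ref{prop:comm}(2) gives $-\sigma_\theta(T)\leq\Psi(\theta)-Y+O(\epsilon)$ generically. For every $\theta\in I$, \eqref{eq:null} and Proposition~\ref{prop:comm}(1) give
$\eta_\theta(T)\leq r-1+\sum_id_{a_i}(\theta)=O(\epsilon)$.
Thus (2) follows from \eqref{eq:semi}.
\end{proof}

\section{The construction in dimension four}\label{sec:4D}

\subsection{The outer piece}
\begin{lemma}\label{lem:outer}
Let $\Sigma$ be a compact connected oriented surface of genus $h\geq1$ with connected boundary, and let $A,B$ be string links on $m$ strands. The closure of $[A,B]^{2h-1}$ in $\partial\Sigma\times D^2$ bounds a smooth oriented surface in $\Sigma\times D^2$ that has degree $m$ over $\Sigma$, has no closed components, and has Euler characteristic $-(2h-1)m$.
\end{lemma}
\begin{proof}
In a free group, $[x,y]^{2h-1}$ is a product of $h$ commutators \cite{Cul}. So $[A,B]^{2h-1}$ is concordant to a product $\prod_{j=1}^h[T_{2j-1},T_{2j}]$ of string links. Write $\Sigma$ in the standard way as a disk with $2h$ bands. Over the disk, take $m$ parallel disks. Over the $j$--th band, take the product of $T_j$ with an interval, with $T_j$ running along the band. The boundary of this surface is the closure of $\prod[T_{2j-1},T_{2j}]$. Add the concordance over a collar of $\partial\Sigma$.
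\end{proof}

\subsection{The inner piece}
The only non-smooth ingredient is the following result, which rests on work of Freedman \cite{FQ} and of Borodzik and Friedl.

\begin{thm}[{Feller--Lewark \cite[Theorem~1.1]{FL}}]\label{thm:FL}
Suppose that the Blanchfield pairing of a knot $K$ is presented by a Hermitian $2g\times2g$ matrix $A(t)$ over $\Lambda$, with $A(1)$ of signature zero. Then $K$ bounds a locally flat oriented surface of genus $g$ in $B^4$.
\end{thm}

\begin{lemma}\label{lem:knot}
Let $K$ be a knot. If $2g\geq\nu(K)+40$ and $2g\geq|\sigma_\theta(K)|+\eta_\theta(K)$ for all $\theta$, then $K$ bounds a locally flat oriented surface of genus $g$ in $B^4$.
\end{lemma}
\begin{proof}
A Seifert matrix of size $2k\geq2g$ yields a Hermitian presentation matrix $A(t)$ of the Blanchfield pairing of the same size. The matrix $A(1)$ has signature zero, and $A(\omega)$ has signature $\sigma_\theta(K)$ and nullity $\eta_\theta(K)$; see \cite[Section~2.2]{BF}. The determinants $\det A(\pm1)$ are odd.

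Suppose that $k>g$. Then $A$ has rank at least $40$ modulo every maximal ideal, and has eigenvalues of both signs at every point of the unit circle. By Theorem~\ref{thm:split}, it has an orthogonal summand $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$ with free complement. Deleting this summand changes neither the pairing presented nor any signature or corank. Repeat until $k=g$, and apply Theorem~\ref{thm:FL}.
\end{proof}

\begin{prop}\label{prop:link}
Let $L$ be an oriented link with $n$ components, and let $E\equiv n-1\pmod2$. Suppose that
\begin{enumerate}
\item $\eta_\theta(L)-\sigma_\theta(L)\leq E$ for $\theta\in I$;
\item the number $E-2n$ is an upper bound for $\nu(L)+40$, for $\eta_\theta(L)+\sigma_\theta(L)$ at all $\theta$, and for $\eta_\theta(L)-\sigma_\theta(L)$ at all $\theta\notin I$.
\end{enumerate}
Then $L$ bounds a connected locally flat oriented surface in $B^4$ with Euler characteristic $1-E$.
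\end{prop}
\begin{proof}
Attach an oriented band to a connected Seifert surface so as to join two boundary components. The Seifert matrix gains a row and a column, so each of $\nu$ and $\eta_\theta\pm\sigma_\theta$ increases by at most one.

Adding full twists to the band changes only the new diagonal entry of the Hermitian matrix, by an arbitrary integer multiple of $|1-\omega|^2$. Suppose that a fixed subspace is positive definite for all $\theta$ in a compact subinterval of $I$. Once the new entry is large, its sum with the new coordinate line is positive definite there too. Now $\eta_\theta-\sigma_\theta$ is the size of the matrix minus twice its positive index. By compactness of $I$, we can therefore twist so that the bound in (1) improves by one.

After $n-1$ such bands we reach a knot to which Lemma~\ref{lem:knot} applies with $2g=E-n+1$. The resulting surface, together with the bands, is as required.
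\end{proof}

\subsection{Proof of Theorem~\ref{thm:ruled}}
In view of Corollary~\ref{cor:lower}, we only have to construct a surface. After changing orientations, $a>0$ and $q=\alpha^2>0$. View $X$ as the fibrewise compactification of a complex line bundle of degree $e\in\{0,1\}$, with zero section $S$. Write $\alpha=a[S]+b[\text{fibre}]$, so that $q=ea^2+2ab$. We take $c_h>1$, so $b>0$. Put
\[
m=a-1,\qquad p=b+e,\qquad k=2h-1,\qquad\text{and note that}\quad q=pa^2-bm^2+b .
\]

\emph{Step 1: the link.}
Let $S'$ be a smooth section with one zero, of local form $z^p$, and with $b$ simple poles. Then $\alpha=m[S]+[S']$. A small ball around the point $S\cap S'$ meets $S\cup S'$ in a cone on the torus link $T(2,2p)$. Outside the ball we have two disjoint surfaces of genus $h$, each with connected boundary. A trivialization of the normal bundle of the first induces the framing $e$ on its boundary.

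Replace the first surface by the surface of Lemma~\ref{lem:outer}, using the $m$--strand string links of Proposition~\ref{prop:comm}. The total Euler characteristic outside the ball is now $-ka$. The boundary is the closure of
\[
T=\tau_a^{\,p}\,\tau_m^{-b}\,U,\qquad U=[A,B]^k,
\]
where $\tau_m$ and $U$ involve the first $m$ strands. This is a link as in Section~\ref{subsec:links}, with blocks of sizes $m$ and $1$, with $Y=ka$, and with $\Psi=p\psi_a-b\psi_m$. From $|\varphi(a\theta)-\varphi(m\theta)|\leq\varphi(\theta)$ and $p\geq b>0$ we get
\begin{equation}\label{eq:Psi}
0\leq\Psi(\theta)\leq2q\,\theta(1-\theta).
\end{equation}
We will verify the hypotheses of Proposition~\ref{prop:link} for the odd number
\[
E=\frac q2-1-k(a-2).
\]
This suffices. Indeed, the resulting closed surface is connected, represents $\alpha$, and has Euler characteristic $-ka+1-E=2-2(q/4+k)$.

\emph{Step 2: away from $\theta=\frac12$.}
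Implied constants now depend only on $h$. By Proposition~\ref{prop:est}(1) and \eqref{eq:Psi}, every quantity in hypothesis (2) is at most $3q/8+O(a)$. So (2) holds if $c_h$ is large.

Write $\theta=\frac12-y$. For $\theta\in I$ with $y\geq1/(4m)$, Proposition~\ref{prop:est}(2) gives
\[
\eta_\theta(T)-\sigma_\theta(T)\leq\frac q2-ka-2qy^2+O(ay).
\]
Here $2qy^2\geq c_h\,ay/2$. So the right side is at most $q/2-ka\leq E$ if $c_h$ is large.

\emph{Step 3: near $\theta=\frac12$.}
Let $0\leq y<1/(4m)$. Since $m$ is odd, $d_m(\theta)=\delta_m(\theta)=0$ and $\psi_m(\theta)=(m^2-1)/2$. Since $a$ is even, $\psi_a(\theta)=a^2/2-2ay$, and $\delta_a(\theta)=1$ for $y>0$. So \eqref{eq:torus} gives, generically,
\[
\sigma_\theta(\tau_a^{\,p})+\sigma_\theta(\tau_m^{-b})=-\frac q2+1+2\lfloor apy\rfloor .
\]
Expanding $\sigma_\theta(T)$ by Theorem~\ref{thm:CC} produces two values of $\mu$, and both vanish. On the subspace $V_1$ of the first block this follows from (M1) and (M2). On the orthogonal line it holds because $\tau_m$ and $U$ act trivially there. As $\sigma_\theta(U)\geq k(a-2)$, we obtain, generically,
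\begin{equation}\label{eq:window}
-\sigma_\theta(T)\leq E-2\lfloor apy\rfloor .
\end{equation}

The matrix $\rho_\theta(T)$ has no eigenvalue of modulus one on $V_1$, and it acts by $\omega^{\pm ap}$ on the line $V_\theta/V_1$. By \eqref{eq:null}, $\eta_\theta(T)\leq1$, and $\eta_\theta(T)=0$ unless $apy\in\Z$. If $\eta_\theta(T)=0$, hypothesis (1) follows from \eqref{eq:window} and \eqref{eq:semi}. If $apy$ is a positive integer, compare with a generic $\theta'$ slightly smaller than $\theta$:
\[
\eta_\theta(T)-\sigma_\theta(T)\leq2-\sigma_{\theta'}(T)\leq E .
\]

It remains to show that $\eta_{1/2}(T)=0$. The closure of $T$ is a satellite of $T(2,2p)$. Its exterior is the union, along a torus, of the exterior of $T(2,2p)$ and the exterior of the closure of $\tau_m^eU$ in a solid torus. Take coefficients in $\C_{-1}$. The torus is acyclic, because its meridian acts by $(-1)^m=-1$. The first piece has $H_1=0$, because $T(2,2p)$ has non-zero determinant. The second has $H_1=\operatorname{coker}(\pm\rho_{1/2}(U)-1)=0$, because $d_m(\frac12)=0$. The Mayer--Vietoris sequence finishes the proof.\qed

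\subsection{Proof of Theorem~\ref{thm:general}}
Treating the two orientations of $X$ separately, we may assume $q=\alpha^2\geq0$. The complement of a point in $X$ is smoothable \cite[Section~8.2]{FQ}. In it, choose closed connected oriented surfaces $S_1,\dots,S_r$ in general position that represent the generators of $H_2(X;\Z)$ and their negatives. Each $\alpha\neq0$ can be written as $\sum a_i[S_i]$ with all $a_i\geq1$ and $n=\sum a_i=O(\|\alpha\|)$. All constants below are independent of $\alpha$.

Take small balls around all intersection points and around one further point on each $S_i$. Join them into a single ball by tubes that miss the surfaces. Its boundary meets $\bigcup S_i$ in a split union of Hopf links and an $r$--component unlink. In a collar, band each component of each Hopf link to the unknot belonging to the same $S_i$. This can be done so that the new boundary is the closure of a pure braid on $r$ strands, with one standard generator or its inverse for each intersection point.

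We now have disjoint surfaces $\Sigma_i$ outside a ball, each with connected boundary. Adding trivial handles, we assume that their genera $h_i$ are positive. Trivializations of their normal bundles frame the pure braid, and its linking matrix is $Q=([S_i]\cdot[S_j])$. Write the framed braid as a product of full twists, with exponents $p_l=\pm1$, about disks that contain one or two strands. Such a twist contributes $p_l$ to each entry $Q_{ij}$ for which strands $i$ and $j$ lie in the disk.

Replace $\Sigma_i$ by the surface of Lemma~\ref{lem:outer}, using the $a_i$--strand string links of Proposition~\ref{prop:comm}. The boundary is the closure of a string link $T$ as in Section~\ref{subsec:links}, with $k_i=2h_i-1$. The outer surface has Euler characteristic $-Y$. Moreover $\sum p_lm_l^2=\sum a_ia_jQ_{ij}=q$. So, with $x=1-2\theta$,
\[
\Psi(\theta)=\frac q2(1-x^2)+O(1).
\]
For $\theta\in I$, Proposition~\ref{prop:est}(2) gives
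\begin{align*}
\eta_\theta(T)-\sigma_\theta(T)&\leq\frac q2-Y-\frac{(q+n)x^2}{2}+O(1+nx)\\
&\leq\frac q2-Y+O\Bigl(\frac{n^2}{q+n}\Bigr).
\end{align*}
The first line uses $nx^2\leq nx$. The second follows by maximizing over $x$ and using $q=O(n^2)$.

Let $E$ be the least integer with $E\equiv n-1\pmod2$ and
\[
E\geq\frac q2-Y+c'\frac{n^2}{q+n},
\]
where $c'$ is a large constant. Then hypothesis (1) of Proposition~\ref{prop:link} holds. The quantities in hypothesis (2) are at most $3q/8+O(n)$, and $Y=O(n)$. Since
\[
\frac q8+c'\frac{n^2}{q+n}\geq\Bigl(\sqrt{c'/2}-\frac18\Bigr)n,
\]
hypothesis (2) also holds for large $c'$. Filling the ball gives a closed connected surface representing $\alpha$, of genus $(1+Y+E)/2=q/4+O(n^2/(q+n))$. As $n=O(\|\alpha\|)$, the theorem follows.\qed

\appendix
\section{Splitting Hermitian forms over $\Z[t^{\pm1}]$}\label{app}
For non-singular forms, splitting results of this kind follow from unitary cancellation \cite{Bas,HT}. Our forms are singular, and the complement of the summand may be definite at some points of the circle.

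For a Hermitian form $\lambda$ on a finitely generated free $\Lambda$--module, let $\varrho(\lambda)$ be the least rank of its matrix modulo a maximal ideal. Finitely generated projective $\Lambda$--modules are free \cite{Swa}, so all direct summands below are free.

\begin{thm}\label{thm:split}
Let $\lambda$ be a Hermitian form with matrix $A(t)$ on a free $\Lambda$--module $M$ of finite rank. Suppose that $\varrho(\lambda)\geq40$, that $\det A(\pm1)\neq0$, that $A(1)$ has signature zero, and that $A(z)$ has eigenvalues of both signs for every $z\in S^1$. Then $\lambda$ has an orthogonal summand with matrix $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$.
\end{thm}

\subsection{Vectors in general position}
Call a tuple $(x_1,\dots,x_k)$ \emph{unimodular} if $y\mapsto(\lambda(x_j,y))_j$ maps $M$ onto $\Lambda^k$. Its orthogonal complement $N$ is then a direct summand with $\varrho(\lambda|_N)\geq\varrho(\lambda)-2k$. The tuple stays unimodular when a vector $y$ with $\lambda(N,y)=\Lambda$ is appended. For the theorem, it suffices to find a unimodular isotropic vector.

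\begin{lemma}\label{lem:gp}
Let $N\subset M$ be a direct summand with $\varrho(\lambda|_N)\geq3$, and let $y_0\in M$.
\begin{enumerate}
\item If $f\in\Lambda$ and $\lambda(N,y_0)+f\Lambda=\Lambda$, then $\lambda(N,y)=\Lambda$ for some $y\in y_0+fN$.
\item Suppose that $\lambda(N,y_0)=\Lambda$ and that $\lambda|_N$ has a positive eigenvalue at each $z\in S^1$. Then there is $y_1\in N$ such that $\lambda(y_1,y_1)>0$ on $S^1$ and $\lambda(N,y_0+fy_1)=\Lambda$ for all $f\in\Lambda$. The same holds with negative in place of positive.
\end{enumerate}
\end{lemma}
\begin{proof}
The ring $\Lambda$ has dimension two. So (1) is the basic element theorem of Eisenbud and Evans \cite[Theorem~A]{EE}, applied to the images of $y_0$ and $N$ in the dual of $N$.

For (2), the positive vectors of a complex Hermitian form make up an open connected set. Hence we can choose a positive vector continuously over the upper half circle, real at $z=\pm1$. Extend this choice by conjugation, and approximate it by some $y'\in N\otimes\Q$ that is still positive on $S^1$.

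Let $N_0=\{w\in N:\lambda(w,y_0)=0\}$, a summand of corank one. The pairing between $N_0$ and $N$ has rank at least two at every $z\in\C^*$. So, in a basis of $N$, the constant complex vectors $v$ for which $\lambda(N_0,y'+v)$ vanishes at some $z\in\C^*$ lie in a proper subvariety. Add a small rational $v$ outside it to $y'$, and clear denominators. The ideal $\lambda(N_0,y')$ now contains an integer $R\neq0$. Put $y_1=Ry'$. A maximal ideal containing $\lambda(N,y_0+fy_1)$ would contain $fR^2$, hence $fR$, hence $\lambda(N,y_0)=\Lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:split}}
The map $x\mapsto\lambda(x,x)(1)\bmod2$ is a homomorphism $M\to\Lambda/(2,t-1)$. After a base change over $\Z$, it vanishes on all basis vectors but the last. Doubling the last one passes to a submodule on which $\lambda$ is \emph{even}, meaning that its matrix has the form $B+B^*$, where $B^*=\bar B^\top$. It is enough to find the vector in this submodule. So we assume that $\lambda$ is even and $\varrho(\lambda)\geq38$; the other hypotheses are unaffected. Replacing $\lambda$ by $-\lambda$ if necessary, we also assume that both $A(1)$ and $A(-1)$ have at least two negative eigenvalues.

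Put $s=t+t^{-1}$ and $d=s^2-4$, and let $\Lambda_p$ be the $p$--adic completion of $\Lambda$.

\medskip\emph{Step 1: for each prime $p$, the form on $M\otimes\Lambda_p$ has six orthogonal hyperbolic planes as a summand.}

By Lemma~\ref{lem:gp}(1), $M$ contains a unimodular $16$--tuple. A Hermitian form of dimension at least three over $\F_p(t)$ is isotropic, because $\F_p(s)$ is a $C_2$--field. So the span of the tuple has, modulo $p$, a totally isotropic direct summand of rank seven. Lift a basis of it to $M$. The Gram matrix of the lift is divisible by $p$. By the parity argument above, we may change basis and discard one vector to get a $6$--tuple $v$ with Gram matrix $p(G+G^*)$.

Over $\Lambda_p$ this tuple is unimodular. Choose a dual tuple $w$, with Gram matrix $H+H^*$. The equation $Z=-G-pZ^*HZ$ has a solution by $p$--adic iteration. Then $v'=v+pwZ$ is unimodular and has Gram matrix zero. If $w'$ is dual to $v'$, with Gram matrix $H'+H'^*$, then $v'$ and $w'-v'H'$ span the desired summand.

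\medskip\emph{Step 2: there is a unimodular $x_0\in M$ that is isotropic at $t=1$ and at $t=-1$.}

The forms $A(\pm1)$ are isotropic over $\Q$ by Meyer's theorem, so their projective quadrics satisfy weak approximation. For each prime $p$ dividing $2\det A(1)\det A(-1)$, Step~1 gives a unimodular isotropic $x_p\in M\otimes\Lambda_p$. Choose primitive integer vectors $x_\pm$, isotropic for $A(\pm1)$, that are unit multiples of $x_p(\pm1)$ modulo each such $p$. Then $A(\pm1)x_\pm$ is primitive, and $x_+\equiv x_-\pmod2$. Hence there is $x_0\in M$ with $x_0(\pm1)=x_\pm$, and it is unimodular modulo $t-t^{-1}$. Correct it by Lemma~\ref{lem:gp}(1) with $f=t-t^{-1}$.

\medskip\emph{Step 3: the form on $M\otimes\Q$ has a hyperbolic plane as a summand.}

Apply Lemma~\ref{lem:gp}(2) to $M$ and $x_0$ to get a positive vector $x_1$. Put $x=x_0+j(t-t^{-1})x_1$ for a large integer $j$. Then $x$ is unimodular. Each coefficient of $\lambda(x,x)$, viewed as a polynomial in $j$, lies in $\Z[s]$ and vanishes at $s=\pm2$. So $a=\lambda(x,x)$ equals $(4-s^2)a'$, where $a'\in\Z[s]$ is positive on $S^1$ for large $j$.

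The complement $x^\perp$ has a negative eigenvalue at each $z\in S^1$. For $z\neq\pm1$ this is because $x$ is positive, and for $z=\pm1$ it follows from our normalization. Using both parts of Lemma~\ref{lem:gp}, we find $y$ such that $(x,y)$ is unimodular, $\lambda(x,y)=1$, and $b=\lambda(y,y)$ is negative on $S^1$. By part (1), the pair extends to a unimodular triple with Gram matrix
\[
G=\begin{pmatrix}a&1&0\\1&b&1\\0&1&c\end{pmatrix},\qquad a,b,c\in\Z[s].
\]
Put $u=1-ab$ and $D=\det G=-a-cu$. Then $u\equiv1\pmod d$, and $u\geq1$ on $S^1$.

We claim that $G$ is isotropic over $\Q(t)$. This is clear if $D=0$. Otherwise, consider the quadratic form over $\Q(s)$ underlying the Hermitian form $G\perp\langle D\rangle$. Diagonalizing $G$ shows that it is
\[
\Phi\cong\langle1,-d\rangle\otimes\langle1,-u\rangle\otimes\langle a,D\rangle .
\]
It suffices to show that $\Phi$ is hyperbolic, since then every six-dimensional subform is isotropic. We compute its second residue at each irreducible $\pi\in\Q[s]$. If $\pi\nmid dD$, then $\Phi$ has good reduction at $\pi$, so the residue is zero. If $\pi\mid d$, then $u$ is a square in the completion at $\pi$, so $\Phi$ is hyperbolic there.

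Suppose finally that $\pi\mid D$ and $\pi\nmid d$. In the number field $F=\Q[s]/(\pi)$ we have $a=-cu$, and hence $u(1-bc)=1$. We check that $u$ is a local norm from $F[t]/(t^2-st+1)$ at each place of $F$.
\begin{itemize}
\item At an infinite place, the algebra splits unless the place is real and $|s|<2$. In that case $u>0$.
\item At a finite place where $s$ is not integral, the two roots have different valuations, so the algebra splits.
\item At any other finite place, $u$ is a unit congruent to $1$ modulo $d$. The conductor of a quadratic extension equals its discriminant, which divides $d$. So $u$ is a norm.
\end{itemize}
By Hasse's norm theorem, $\langle1,-d\rangle\otimes\langle1,-u\rangle$ is hyperbolic over $F$. By Hensel's lemma, it is hyperbolic over the completion at $\pi$.

All residues thus vanish. Milnor's exact sequence \cite[Chapter~IX]{Lam} shows that the Witt class of $\Phi$ comes from $\Q$. It vanishes in the completion at $s=2$, so it is zero. This proves the claim.

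Scale an isotropic vector in the span of the triple so that its coordinates in $\Q[t^{\pm1}]$ are coprime. It is then unimodular over $\Q[t^{\pm1}]$. So for some even integer $R>0$ there are isotropic $e_{-1},e_0\in M[1/R]$ with $\lambda(e_0,e_{-1})=1$.

\medskip\emph{Step 4: removing the denominators.}

Fix a prime $p\mid R$. The ring $\Lambda_p[1/p]$ is a principal ideal domain, by Weierstrass preparation. Let $(f,f')$ be a hyperbolic basis of the first plane from Step~1, and consider the other five planes over this ring. The kernel of a functional on either of their two standard Lagrangians contains a direct summand of corank one. So the functional can be killed by passing to a hyperbolic summand with one plane fewer. Do this for the four functionals given by $e_{-1}$ and $e_0$. We are left with a hyperbolic pair $(g,g')$ orthogonal to $e_{-1},e_0,f,f'$. In the sequence
\[
e_0,\qquad\hat e_1=e_{-1}+g',\qquad\hat e_2=g,\qquad\hat e_3=g'+f',\qquad\hat e_4=f,
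\]
every vector is isotropic, and consecutive vectors pair to $1$.

The ring $\Lambda[1/R]$ is dense in $\prod_{p\mid R}\Lambda_p[1/p]$. For $j=0,1,2,3$ in turn, choose $v\in M[1/R]$ close to $\hat e_{j+1}$ at every $p\mid R$, and put
\[
v'=v+\bigl(1-\lambda(e_j,v)\bigr)e_{j-1},\qquad e_{j+1}=v'-\tfrac12\lambda(v',v')\,e_j .
\]
Then $e_{j+1}$ is isotropic and $\lambda(e_j,e_{j+1})=1$. These formulas are continuous, and they return $\hat e_{j+1}$ when the input is exact. So for sufficiently good approximations, $e_4$ is $p$--integral and congruent to $f$ modulo $p$ for every $p\mid R$. Hence $e_4\in M$. It is unimodular modulo each $p\mid R$, and it is unimodular over $\Lambda[1/R]$ because $\lambda(e_3,e_4)=1$. Thus $e_4$ is a unimodular isotropic vector.\qed

\end{document}
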